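\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{The Equivalence Principle and the Maximum Opacity of Matter to
Gravitational Radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear response of matter to gravitational radiation depends on
composition, but it is shown to lie below a \textit{composition-independent}
ceiling at all wavelengths. For any passive, causal, minimally coupled test body
of mass $M$ and thickness $L$, the absorption cross section integrated up to a
frequency $\Omega$ is at most $16\pi^2(GM/c)(1+\Omega L/c)$. Its logarithmic
mean over high frequencies is at most $4\pi G/c^2$ times the integral, over the
rays, of column density times chord length. This second bound is attained for
every convex shape, and its constant is that of Gertsenshtein conversion in a
magnetic field. (PACS numbers: 04.30.Nk, 04.80.Nn, 04.20.Cv, 11.55.Hx)
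\end{abstract}

\maketitle

The equivalence principle makes all matter fall in the same way; the
Kramers-Kronig relations tie the refraction of a wave to its absorption, which
differs from one material to the next. Chiao \cite{Chiao} used this contrast to
argue that the linear response of a medium to gravitational radiation must
depend on its composition. That argument sets no limit on the \textit{size} of
the response, and it was later proposed that superconductors respond strongly
enough to act as mirrors \cite{Minter}. The opposite expectation, that realistic
matter cannot stop gravitational radiation, goes back to Press and to Smolin
\cite{Smolin}. It was debated in connection with the confinement of gravitons
\cite{Box}, and it is supported by estimates for viscous systems without
resonances \cite{Loeb} and for gases of bound states \cite{Palessandro}.

The strongest general result known to me is due to Mohsenvand
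\cite{Mohsenvand}. From an exact sum rule for the absorption cross section
$\sigma(\omega)$, he finds that a body of mass $M$ within a distance $R$ of the
central ray obeys
\begin{equation}
\int_0^\infty \sigma(\omega)\,\frac{d\omega}{\omega^2}
\le \frac{2\pi^2GMR^2}{c^3}.
\label{old}
\end{equation}
This allows the mean cross section to grow in proportion to the frequency,
without limit. The same paper gives a finite value of $\int\sigma\,d\omega$ for
viscoelastic bodies, but that does not extend to all matter, since the integral
diverges for a region of static magnetic field. The question therefore remains
of how opaque an \textit{arbitrary} body can be to waves shorter than itself.

I shall answer this question for \textit{test} matter in \textit{weak} waves,
i.e., to first order in Newton's constant and in linear response. No restriction
is placed on the wavelength or on the internal speeds of the body. Let the body
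be stationary, and let it occupy, together with any static fields which it
carries, a compact region $D$. A linearly polarized wave travels along $z$, and
$\mathbf{x}=(x,y)$ labels its rays. Let $L$ be the extent of $D$ along $z$, and
let $\ell(\mathbf{x})$ be the distance between the first and last points of $D$
on a ray. The column density seen by the wave is
\begin{equation}
\Sigma(\mathbf{x})=\frac{1}{c^2}\int\left(T^{00}-2T^{0z}+T^{zz}\right)dz ,
\end{equation}
which for slow matter is the mass per unit area. In all cases
$\int\Sigma\,d^2x=M$, because $\partial_jT^{j\nu}=0$ implies
$\int T^{z\nu}d^3x=0$. The cross section counts all the energy given to
nongravitational degrees of freedom, including any photons which escape. It may
contain sharp lines, so only its averages can be bounded.

Under four hypotheses stated below, I shall prove two results. The first is
that, for every $s>0$,
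\begin{equation}
\bar\sigma(s)\equiv\frac{2}{\pi}\int_0^\infty
\frac{s\,\sigma(\omega)}{s^2+\omega^2}\,d\omega
\le\frac{16\pi GM}{c^2}\left(L+\frac{c}{s}\right).
\label{first}
\end{equation}
Here $\bar\sigma(s)$ is the effective cross section for a pulse with a
Lorentzian spectrum of half-width $s$. Putting $s=\Omega$ gives
\begin{equation}
\int_0^\Omega\sigma(\omega)\,d\omega
\le\frac{16\pi^2GM}{c}\left(1+\frac{\Omega L}{c}\right).
\label{cumulative}
\end{equation}
This is linear in $\Omega$ and independent of $R$, whereas Eq.~(\ref{old}) gives
$2\pi^2GMR^2\Omega^2/c^3$. The second result is that, for any $\omega_0>0$,
\begin{equation}
\limsup_{\Omega\to\infty}\frac{1}{\ln(\Omega/\omega_0)}
\int_{\omega_0}^{\Omega}\sigma(\omega)\,\frac{d\omega}{\omega}
\le\frac{4\pi G}{c^2}\int\Sigma(\mathbf{x})\,\ell(\mathbf{x})\,d^2x ,
\label{second}
\end{equation}
and that equality holds for a suitable uniform solid of any given convex shape.
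The method is to combine a sum rule at \textit{every transverse wave number}
with the finite transverse distance which a signal can cover \cite{Methods}. I
set $c=1$ in the derivations.

Let $u=t-z$, and place the body in the external metric
\begin{equation}
ds^2=-dt^2+dx^2+dy^2+dz^2-2\Phi(u,\mathbf{x})\,du^2 .
\label{metric}
\end{equation}
To first order, a change of coordinates turns $\Phi$ into the transverse strain
$h_{ij}=-2\partial_i\partial_j\psi$, where $\partial_u^2\psi=\Phi$ and $i,j$ run
over $x,y$ \cite{Gauge}. The plane wave $h_{xx}=-h_{yy}=h(u)$ thus corresponds
to
\begin{equation}
\Phi=-\ddot h(u)f_+(\mathbf{x}),\qquad f_+=\tfrac14(x^2-y^2).
\end{equation}
Other linear polarizations are obtained by rotating the axes. More general
potentials $\Phi$ need not be vacuum solutions; they will serve only as probes.
Let $N$, $J^i$, and $S^{ij}$ be the integrals of $T^{uu}$, $T^{ui}$, and $T^{ij}$
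over $z$ at fixed $u$ and $\mathbf{x}$, so that $N=\Sigma$ in the undisturbed
body. The hypotheses are the following.

(i) \textit{Conservation.} The stress-energy tensor obeys
$\nabla_\mu T^{\mu\nu}=0$ in the external metric.

(ii) \textit{Causality.} The first-order change in $T^{\mu\nu}$ is given by a
tempered, time-translation-invariant kernel acting on the metric perturbation.
This kernel connects only events in the body, the effect lying in or on the
future light cone of the cause.

(iii) \textit{Passivity.} A potential which is switched on and later switched
off, gradually or suddenly, does non-negative work on the body. This is the usual
property of a ground state or of thermal equilibrium.

(iv) \textit{Minimal coupling.} An impulsive wave produces no impulsive stress.
Precisely, for $\Phi=\delta(u)f(\mathbf{x})$ with $f$ smooth, the Laplace
transform of $\delta S^{ij}$, integrated against any smooth function of
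$\mathbf{x}$, tends to zero as $s\to+\infty$. This holds whenever the stress
stays bounded at the front, as is assumed in Ref.~\cite{Mohsenvand}.

In the coordinates $(u,x,y,z)$ the metric (\ref{metric}) has determinant $-1$,
all $\Gamma^u_{\mu\nu}$ vanish, and the only nonzero $\Gamma^i_{\mu\nu}$ is
$\Gamma^i_{uu}=\partial_i\Phi$. Hence (i) gives
\begin{equation}
\partial_uN+\partial_iJ^i=0,\qquad
\partial_uJ^i+\partial_jS^{ij}=-N\partial_i\Phi .
\label{fluid}
\end{equation}
These are the equations of a two-dimensional \textit{Newtonian} medium, a
familiar feature of null planes \cite{Galilei}. The work done on the body is
\begin{equation}
W=\int N\,\partial_u\Phi\;du\,d^2x=-\int\Phi\,\partial_uN\;du\,d^2x .
\end{equation}
Let us take $\Phi=e^{su}f(\mathbf{x})$, with $f$ smooth and complex and
$\mathrm{Re}\,s>0$. Write $\delta N=e^{su}\hat N$ and
$\delta S^{ij}=e^{su}\hat S^{ij}$, and define the admittance
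$Y_f(s)=-s\int f^*\hat N\,d^2x$, which is analytic by (ii). Elimination of $J^i$
from the linearized Eqs.~(\ref{fluid}) yields
\begin{equation}
sY_f(s)=\|f\|^2-\int\hat S^{ij}\partial_i\partial_jf^*\,d^2x,\qquad
\|f\|^2\equiv\int\Sigma\,|\nabla f|^2d^2x .
\label{ward}
\end{equation}
If the real and imaginary parts of $\Phi$ are applied separately and switched
off at $u=0$, the two amounts of work add up to
$\mathrm{Re}\,Y_f/(2\,\mathrm{Re}\,s)$. Thus $\mathrm{Re}\,Y_f\ge0$ by (iii), and
$sY_f\to\|f\|^2$ as $s\to+\infty$ by (iv). It follows \cite{Herglotz} that there
is a non-negative measure $\mu_f$ such that
\begin{equation}
Y_f(s)=\int_{-\infty}^{\infty}\frac{d\mu_f(\omega)}{s+i\omega},\qquad
\int_{-\infty}^{\infty}d\mu_f=\|f\|^2 .
\label{KK}
\end{equation}
These are the Kramers-Kronig relation and the sum rule for the profile $f$. Since
the response is real, $\mu_{f^*}$ is the reflection of $\mu_f$ in $\omega=0$.
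Taking $f=\chi(\mathbf{x})e^{iqx}$ with $q\to\infty$ shows that $\Sigma\ge0$, so
that no energy condition has to be assumed.

For a real pulse $\Phi=A(u)f(\mathbf{x})$, Eq.~(\ref{KK}) gives
$W=\frac12\int|\tilde A|^2d\mu_f$, where the tilde denotes the Fourier transform.
A plane wave has $|\tilde A|^2=\omega^4|\tilde h|^2$, and it carries the energy
$(16\pi^2G)^{-1}\int_0^\infty\omega^2|\tilde h|^2d\omega$ per unit area.
Therefore
\begin{equation}
\sigma(\omega)\,d\omega=16\pi^2G\,\omega^2\,d\mu_{f_+}(\omega)
\qquad(\omega>0),
\label{sigma}
\end{equation}
and Eqs.~(\ref{ward}) and (\ref{KK}) give
\begin{equation}
\bar\sigma(s)=8\pi Gs\int\left(\hat S^{xx}-\hat S^{yy}\right)d^2x
\qquad(f=f_+).
\label{stress}
\end{equation}
The sum rule for $f_+$ is that of Ref.~\cite{Mohsenvand}, and it reproduces
Eq.~(\ref{old}). For a dilute gas of bodies, it fixes the integral in the
zero-frequency sum rule of Ref.~\cite{Chiao}, apart from any weight at
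$\omega=0$. So far, nothing has been used about the speed at which a disturbance
spreads \textit{across} the rays.

Let us now bring in that speed. The measure $\mu_f$ is quadratic in $f$, so it
defines measures $\mu_{g,f}$, antilinear in $g$ and linear in $f$. For $u>0$, put
\begin{equation}
B_u(g,f)=\int(1-\cos\omega u)\,d\mu_{g,f}(\omega),\qquad B_u(f)=B_u(f,f).
\end{equation}
This Hermitian form has three properties. First, $0\le B_u(f)\le2\|f\|^2$.
Second, it is unchanged when an affine function is added to either argument.
Indeed, for affine $f$ the last term of Eq.~(\ref{ward}) vanishes, so that
$\mu_f$ is concentrated at $\omega=0$ and $B_u(f)=0$, and the Cauchy-Schwarz
inequality then gives $B_u(g,f)=0$ for all $g$. This is how the universality of
free fall enters.

Third, $B_u$ has a \textit{finite range}. A cause can act after a delay $u$ in
retarded time only if $u+\Delta z\ge(|\Delta\mathbf{x}|^2+\Delta z^2)^{1/2}$,
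which requires
\begin{equation}
|\Delta\mathbf{x}|^2\le u^2+2u|\Delta z| .
\label{cone}
\end{equation}
Now the continuous function $\int e^{-i\omega u}d\mu_{g,f}$ equals
$-\partial_u\int g^*\delta N\,d^2x$ at a time $u>0$ after the impulse
$\Phi=\delta(u)f$. It therefore vanishes unless two points of $D$, lying over the
supports of $g$ and $f$, satisfy Eq.~(\ref{cone}). The same is true with $g$ and
$f$ exchanged, and of the total mass
$\int\Sigma\,\nabla g^*\cdot\nabla f\,d^2x$, and hence of $B_u(g,f)$. Thus $B_u$
has a compactly supported distribution kernel $b_u(\mathbf{x},\mathbf{x}')$,
confined to
\begin{equation}
|\mathbf{x}-\mathbf{x}'|\le r(u)\equiv\sqrt{u(u+2L)} .
\end{equation}

It follows \cite{PW} that
\begin{equation}
F(\mathbf{q})=B_u(e^{i\mathbf{q}\cdot\mathbf{x}})
=\int b_u(\mathbf{x},\mathbf{x}')\,
e^{i\mathbf{q}\cdot(\mathbf{x}'-\mathbf{x})}d^2x\,d^2x'
\end{equation}
extends to an entire function of $\mathbf{q}$ of exponential type at most $r$. By
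the first property, $0\le F\le2M|\mathbf{q}|^2$ for real $\mathbf{q}$. By the
second,
\begin{equation}
F(q,0)=\beta_x(u)\,q^4+O(q^5),\qquad\beta_x(u)=B_u(x^2/2).
\end{equation}
Hence $1-F(q,0)/Mq^2$ is entire, of type at most $r$, and bounded by unity on the
real axis. Bernstein's inequality \cite{Bernstein} bounds its second derivative
at $q=0$ by $r^2$, so that $\beta_x\le Mr^2/2$. The same holds for
$\beta_y=B_u(y^2/2)$. Since $f_+$ is half the difference of $x^2/2$ and $y^2/2$,
we have $B_u(f_+)\le\frac12(\beta_x+\beta_y)$. With Eq.~(\ref{sigma}), this
becomes
\begin{equation}
\sigma_1(u)\equiv\frac{2}{\pi}\int_0^\infty
\frac{1-\cos\omega u}{\omega^2u}\,\sigma(\omega)\,d\omega
\le8\pi G\,\frac{\beta_x+\beta_y}{u}\le8\pi GM(2L+u).
\label{time}
\end{equation}
Finally, $\bar\sigma(s)=\int_0^\infty s^2ue^{-su}\sigma_1(u)\,du$, and
Eq.~(\ref{first}) follows.

But can the coefficient $16\pi$ of $L$ actually be reached at short wavelengths?
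Bernstein's inequality treats each delay $u$ separately, whereas passivity also
links different delays. I shall show that this link, together with a localization
to narrow bundles of rays, gives Eq.~(\ref{second}).

For a function $\varphi(u)$ which is bounded near $u=0$, write
\begin{equation}
\langle\varphi\rangle=\limsup_{T\to\infty}\frac1T
\int_{e^{-T}}^{1}\varphi(u)\,\frac{du}{u},
\label{mean}
\end{equation}
the unit of time being immaterial. The measure $\sigma\,d\omega/\omega$ has a
bounded mass per octave, by Eq.~(\ref{old}) at low frequencies and by
Eq.~(\ref{cumulative}) at high ones. Both $\sigma_1(1/s)$ and $\bar\sigma(s)$ are
convolutions of this measure, in the variable $\ln\omega$, with non-negative
kernels of unit integral and exponentially decaying tails. The integrals of the
three over any interval of logarithmic frequency thus differ by a bounded amount,
and the left-hand side of Eq.~(\ref{second}) equals $\langle\sigma_1\rangle$. By
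Eq.~(\ref{time}) and the symmetry between $x$ and $y$, it is enough to prove that
\begin{equation}
\langle\beta_x/u\rangle\le\tfrac14\int\Sigma\,\ell\,d^2x .
\label{goal}
\end{equation}
I shall twice use the following estimate \cite{PL}. If $\varphi$ is entire of
exponential type at most $w$, and $|\varphi(q)|\le mq^2+d$ for real $q$, with
$m,d\ge0$, then for all complex $q$
\begin{equation}
|\varphi(q)|\le2\left(m|q|^2+d\right)e^{w|\mathrm{Im}\,q|} .
\label{growth}
\end{equation}

Let $\chi$ be a real smooth function supported in a disc of radius $\delta$ about
the origin, with $\int\chi^2d^2x=1$, and let
$\chi_{\mathbf{a}}(\mathbf{x})=\chi(\mathbf{x}-\mathbf{a})$. Let
$\ell_{\mathbf{a}}$ be the extent along $z$ of the part of $D$ lying over the
support of $\chi_{\mathbf{a}}$. By Eq.~(\ref{cone}), the function
$F_{\mathbf{a}}(q)=B_u(\chi_{\mathbf{a}}e^{iqx})$ extends to an entire function
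of type at most $[u(u+2\ell_{\mathbf{a}})]^{1/2}$. Denote its coefficient of
$q^4$ by $\beta_{\mathbf{a}}(u)$. The integral of
$\chi_{\mathbf{a}}(\mathbf{x})\chi_{\mathbf{a}}(\mathbf{x}')$ over $\mathbf{a}$
is the autocorrelation of $\chi$, so that
\begin{equation}
\int\beta_{\mathbf{a}}\,d^2a=\frac1{24}\int
\frac{\partial^4F}{\partial q_x^4}(\mathbf{k})\,
|\tilde\chi(\mathbf{k})|^2\frac{d^2k}{(2\pi)^2}.
\end{equation}
The weight on the right has unit integral and decreases rapidly. On each line
$\mathbf{k}+q\mathbf{n}$, with $\mathbf{k}$ real and $\mathbf{n}$ a real unit
vector, $F$ is bounded by $4M(|\mathbf{k}|^2+q^2)$ for real $q$.
Equation~(\ref{growth}) then gives
$|F(\mathbf{q})|\le8M|\mathbf{q}|^2e^{r|\mathrm{Im}\,\mathbf{q}|}$ for all complex
$\mathbf{q}$. Cauchy's estimate on polydiscs of radius $1/r$ bounds the fifth
derivatives of $F$ at $\mathbf{k}$ by a constant times
$Mr^3(1+r^2|\mathbf{k}|^2)$. Replacing $\mathbf{k}$ by zero in the fourth
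derivative therefore costs only $O(r^3)$, and
\begin{equation}
\beta_x(u)=\int\beta_{\mathbf{a}}(u)\,d^2a+O(u^{3/2})\qquad(u\to0).
\label{local}
\end{equation}

Now fix $\mathbf{a}$, and put $m=\int\Sigma\chi_{\mathbf{a}}^2d^2x$ and
$d=\|\chi_{\mathbf{a}}\|^2$. Consider
\begin{equation}
K(u,q)=\int\cos\omega u\;d\mu_{\chi_{\mathbf{a}}e^{iqx}}(\omega)
=mq^2+d-F_{\mathbf{a}}(q)=\sum_{n=0}^\infty c_n(u)\,q^{2n}.
\end{equation}
Only even powers occur, because reversing $q$ reflects the measure. For real $q$,
the function $K$ is \textit{positive definite} in $u$, and $|K|\le mq^2+d$. We
have $|c_0|\le d$ and $c_2=-\beta_{\mathbf{a}}$. Also $c_1\to m$ as $u\to0$,
since each Taylor coefficient of $F_{\mathbf{a}}$ is a finite combination of the
numbers $B_u(x^j\chi_{\mathbf{a}},x^k\chi_{\mathbf{a}})$, which tend to zero by
dominated convergence. If $w$ bounds the type of $K$ in $q$, then
Eq.~(\ref{growth}) and Cauchy's estimate on the circle $|q|=2n/w$ give
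\begin{equation}
|c_n|\le2\left(\frac{4n^2m}{w^2}+d\right)\left(\frac{ew}{2n}\right)^{2n}
\qquad(n\ge1).
\label{cauchy}
\end{equation}
Choose any $\Lambda>\ell_{\mathbf{a}}$. For
$u\le u_0=2(\Lambda-\ell_{\mathbf{a}})$ we may take $w^2=2\Lambda u$, and
Stirling's formula then shows that
\begin{equation}
\epsilon_n(u)\equiv\frac{c_{n+1}(u)}{(2\Lambda u)^n}
\quad\text{obeys}\quad|\epsilon_n(u)|\le C\,\frac{n+1}{(2n)!},
\label{coeff}
\end{equation}
with $C$ independent of $n$ and $u$. Set $\epsilon_n=0$ for $u>u_0$.

The next step is to average over scales, at a fixed value of $q^2u$. For
$0<\lambda\le1$, define
\begin{equation}
g_\lambda(\kappa)=2\Lambda\lambda\,
K\!\left(\lambda\kappa,(2\Lambda\lambda)^{-1/2}\right).
\end{equation}
This function is even and positive definite in $\kappa$, and it is bounded by
$g_\lambda(0)=m+2\Lambda\lambda d$. For $0<\lambda\kappa\le u_0$, it equals
$2\Lambda\lambda c_0(\lambda\kappa)+\sum_n\epsilon_n(\lambda\kappa)\kappa^n$.
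Choose $T_j\to\infty$ along which the upper limit in
$\langle\beta_{\mathbf{a}}/u\rangle$ is reached. By a diagonal argument, we may
suppose that the mean in Eq.~(\ref{mean}) of every $\epsilon_n$ converges along
$T_j$, say to $\gamma_n$. These limits are not changed by a rescaling
$u\to\kappa u$. For fixed $\kappa$, the values of $\lambda$ with
$\lambda\kappa>u_0$ have a vanishing weight, and Eq.~(\ref{coeff}) allows the
limit to be taken term by term. The same means of $g_\lambda$ over $\lambda$
therefore converge pointwise to
\begin{equation}
g(\kappa)=\sum_{n=0}^\infty\gamma_n|\kappa|^n,\qquad\gamma_0=m,\qquad
\gamma_1=-\frac{\langle\beta_{\mathbf{a}}/u\rangle}{2\Lambda}.
\end{equation}
Being continuous and positive definite, $g$ is the Fourier transform of a
non-negative measure $\nu$ of mass $m$.

By Eq.~(\ref{coeff}), the Laplace transform
$\hat g(s)=\sum_n\gamma_n\,n!\,s^{-n-1}$ is an entire function of $1/s$. Since
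$n!/(2n)!\le(2n+1)/(4^nn!)$, its exponential type in $1/s$ is at most $1/4$. Away
from $\omega=0$, the measure $\nu$ thus has the density
$\pi^{-1}\mathrm{Re}\,\hat g(i\omega)$. Write
$\mathrm{Re}\,\hat g(i\omega)=\zeta^2P(\zeta)$, with $\zeta=1/\omega$. Then
$P(\zeta)=-\gamma_1+6\gamma_3\zeta^2-\cdots$ is entire, of type at most $1/4$,
and non-negative on the real axis, and
$\int P\,d\zeta=\int\mathrm{Re}\,\hat g(i\omega)\,d\omega\le\pi m$. Any such
function obeys $P(0)\le(8\pi)^{-1}\int P\,d\zeta$ \cite{Fejer}. Hence
$-\gamma_1\le m/8$, and on letting $\Lambda$ decrease to $\ell_{\mathbf{a}}$,
\begin{equation}
\langle\beta_{\mathbf{a}}/u\rangle\le\tfrac14\,\ell_{\mathbf{a}}
\int\Sigma\chi_{\mathbf{a}}^2\,d^2x .
\label{bundle}
\end{equation}

It remains to add up the bundles. Equation~(\ref{cauchy}) with $w=r(u)$ shows
that $\beta_{\mathbf{a}}/u$ is bounded for $u\le1$, uniformly in $\mathbf{a}$,
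and it vanishes for $\mathbf{a}$ outside a bounded set. Fatou's lemma and
Eqs.~(\ref{local}) and (\ref{bundle}) then give
$\langle\beta_x/u\rangle\le\frac14\int\Sigma\,\ell^{(\delta)}d^2x$. Here
$\ell^{(\delta)}(\mathbf{x})$ is the extent along $z$ of the part of $D$ over the
closed disc of radius $2\delta$ about $\mathbf{x}$. Since $D$ is compact,
$\ell^{(\delta)}$ decreases to $\ell$ as $\delta\to0$. This proves
Eq.~(\ref{goal}), and with it Eq.~(\ref{second}).

To see that this bound is \textit{attained}, fill any convex body $D$ with an
unstressed anisotropic solid of uniform density $\rho$, with a free surface. Let
its displacement be $\xi$ and its strain
$e_{ab}=\partial_{(a}\xi_{b)}+\frac12h_{ab}$, as in the standard theory
\cite{Elastic}, and take the Lagrangian density to be
\begin{equation}
\mathcal{L}=\tfrac12\rho\,(\dot\xi^2-\theta^2),\qquad
\theta=e_{xx}-e_{yy}+e_{zz}.
\label{solid}
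\end{equation}
Hypothesis (i) is its equation of motion. Its energy density
$\frac12\rho(\dot\xi^2+\theta^2)$ is non-negative and bounds the energy flux,
whose magnitude is $\rho|\theta||\dot\xi|$, so (ii) and (iii) hold. The
transverse stresses are $T^{xx}=-T^{yy}=-\rho\theta$, and
\begin{equation}
\ddot\theta-\nabla^2\theta=-(\partial_x^2-\partial_y^2)\Phi\quad\text{in }D,
\qquad\theta=0\quad\text{on }\partial D .
\end{equation}
For $\Phi=e^{su}f_+$ with $s>0$, put $\theta=-e^{su}U/s$. Then
\begin{equation}
2\partial_zU-s^{-1}\nabla^2U=1\quad\text{in }D,\qquad
U=0\quad\text{on }\partial D .
\end{equation}
Comparison with $0$ and with $(z-z_{\min})/2$ gives $0\le U\le L/2$, by the
maximum principle. The same comparison gives $e^{-su}\theta=O(1/s)$ for every
smooth $f$, which is (iv). From Eq.~(\ref{stress}),
$\bar\sigma(s)=16\pi G\rho\int U\,d^3x$. Any weak limit of $U$ as $s\to\infty$ is
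non-negative and obeys $2\partial_zU=1$, so its integral along almost every chord
is at least $\ell^2/4$. Therefore
\begin{equation}
\liminf_{s\to\infty}\bar\sigma(s)\ge4\pi G\rho\int\ell^2d^2x
=4\pi G\int\Sigma\,\ell\,d^2x .
\end{equation}
Since $\bar\sigma$ and $\sigma$ have the same logarithmic means,
Eq.~(\ref{second}) is an equality for this solid.

The term $c/s$ in Eq.~(\ref{first}) is also optimal. Omit $e_{zz}$ from
Eq.~(\ref{solid}), and let $D$ be a disc perpendicular to $z$. Then
$\theta=-e^{su}V/s^2$, where $V-s^{-2}(\partial_x^2+\partial_y^2)V=1$ and $V=0$
on the rim. The hypotheses hold as before, and $V\to1$ in the mean as
$s\to\infty$. Thus $s\bar\sigma(s)=16\pi G\rho\int V\,d^3x\to16\pi GM$. At fixed
$M$, the function $\bar\sigma$ does not depend on the thickness, which can be made
as small as we please. In any bound of the form $GM(C_1L+C_2/s)$, one must
therefore have $C_1\ge4\pi$ and $C_2\ge16\pi$. I have not determined the best
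value of $C_1$ at a single finite $s$; it lies between $4\pi$ and $16\pi$.

It may be objected that a solid whose sound travels at the speed of light is too
exotic to set the scale for real absorbers. However, the same constant appears in
a well-known process. A uniform transverse magnetic field $B$ of length $\ell$
converts the fraction $4\pi GB^2\ell^2/\mu_0c^4$ of a short gravitational wave
into light \cite{Gertsenshtein}. Its column density is
$\Sigma=B^2\ell/\mu_0c^2$, so this fraction is exactly $4\pi G\Sigma\ell/c^2$.
Thus, on a logarithmic average over high frequencies, \textit{no matter obeying
(i)--(iv) absorbs more than a magnetic field of the same column density and
length}. An actual magnet falls short of the bound only through the share of
$\Sigma$ and $\ell$ taken up by its coils and supports, if its field is uniform
and transverse.

It may also be asked whether (iv) could be dropped. It cannot. An internal
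oscillator coupled directly to the Riemann tensor is compatible with (i)--(iii),
and its cross section grows as the square of the coupling constant at fixed $M$.
Such an oscillator answers an impulsive curvature with an impulsive stress. The
ceiling therefore rests on the equivalence principle in the form of minimal
coupling. I have taken (i)--(iv) as hypotheses, and have not derived them from
quantum field theory. The results do not cover black holes, bodies bound by their
own gravity, or pumped detectors which are not passive.

Some consequences can be read off at once. Let a body of any structure lie within
a sphere of radius $R$, and let $r_s=2GM/c^2$. Equation~(\ref{old}) gives
$\bar\sigma\le4\pi GMR^2s/c^3$, which increases with $s$, while
Eq.~(\ref{first}) with $L=2R$ gives a bound which decreases with $s$. The two
cross at $sR/c=4+2\sqrt5$, so that
\begin{equation}
\frac{\bar\sigma(s)}{\pi R^2}<17\,\frac{r_s}{R}\qquad\text{for every }s>0.
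\end{equation}
This establishes, for test matter and with an explicit constant, the expectation
that broadband opacity is limited by compactness \cite{Smolin}. For a uniform
unstressed ball, $\int\ell^2d^2x=2\pi R^4$, and Eq.~(\ref{second}) shows that the
greatest mean absorbed fraction at short wavelengths is exactly $3r_s/R$.

Moreover, by Eq.~(\ref{stress}), the first bound limits the \textit{whole} stress
response at imaginary frequency, its reactive part included. For a film of 1
kg/m$^2$ which is thinner than 1 cm, and for $s=10^{10}$ s$^{-1}$, the ratio of
$\bar\sigma$ to the area is below $2\times10^{-27}$, whatever the thermodynamic
phase of the film. This ratio is the gravitational sheet conductance multiplied
by the impedance of free space, and a microwave mirror of the kind proposed in
Ref.~\cite{Minter} needs it to be of order unity. Such a mirror would have to
violate one of (i)--(iv).

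In conclusion, the composition of a body determines how much gravitational
radiation it absorbs, but the most that it can absorb is fixed by its shape and
by the distribution of its mass.

\begin{references}
\bibitem{PL} A function of exponential type at most $w$ in the closed upper half
plane, which is bounded by unity on the real axis, is bounded by
$e^{w\,\mathrm{Im}\,q}$ (Boas, Ch.~6). Apply this to
$\varphi(q)/(\sqrt m\,q+i\sqrt d)^2$, and likewise in the lower half plane. If
$d=0$, take a limit from $d>0$.
\bibitem{Fejer} A non-negative integrable entire function $P$ of exponential type
at most $\tau$ can be written on the real axis as $|\varphi|^2$, with $\varphi$ of
type at most $\tau/2$ (Boas, Ch.~7). By the Paley-Wiener theorem, the Fourier
transform of $\varphi$ is supported in $[-\tau/2,\tau/2]$. The Cauchy-Schwarz
inequality then gives $P(0)\le(\tau/2\pi)\int P\,d\zeta$.
\end{references}

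\end{document}
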